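\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\cb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vir}{\mathrm{vir}}

\begin{document}

\title[Slab functions without a mirror theorem]{Slab functions and open GW invariants of toric Calabi-Yau manifolds, without a mirror theorem}
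\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lau's theorem that the Gross-Siebert slab functions of a toric Calabi-Yau manifold are generating functions of open Gromov-Witten invariants. One localization shows that the coefficient of $q^\alpha$, $\alpha\neq 0$, in the $s$-th power of the generating function is an integral over a moduli space of virtual dimension $-2$. As a polynomial in $s$ it is therefore divisible by $s^2$, and this is the Gross-Siebert normalization condition. No mirror theorem is used. The hypergeometric formula of Chan-Cho-Lau-Tseng for the open invariants follows as a consequence.
\end{abstract}

\maketitle

\section{Introduction}

The mirror of a toric Calabi-Yau manifold $X$ is a hypersurface $uv=f(q,z)$, and there are two constructions of $f$. In the work of Gross and Siebert \cite{GS11,GS14} it is a slab function, singled out by the requirement that $\log f$ contain no pure power of $q$. In the SYZ construction of Chan, Lau and Leung \cite{CLL} it is a count of holomorphic discs. Lau \cite{Lau} showed that the two functions agree, which settled \cite[Conjecture 0.2]{GS11} for these manifolds, in its formulation with holomorphic discs. We give a new proof of his theorem. The notation is explained in Sections \ref{sect:setup}--\ref{sect:open}.

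\begin{thm}[{\cite[Theorem 1.1]{Lau}}] \label{thm:main}
Let $X$ be a toric Calabi-Yau manifold, and let $n_\beta$ be the open Gromov-Witten invariants of a regular moment-map fiber. For every slab $\cb$ and every vertex $v_j$ of $\cb$,
\begin{align*}
f_{\cb,v_j}(q,z) &= \sum_{i=1}^m \Big(\sum_{\alpha} q^\alpha n_{\beta_i+\alpha}\Big) q^{C_i-C_j} z^{v_i-v_j} \\
&= \sum_{i=1}^m \exp g_i(\check{q}(q)) \cdot q^{C_i-C_j} z^{v_i-v_j}.
\end{align*}
\end{thm}

\begin{cor}[\cite{Lau}] \label{cor:same}
The Gross-Siebert mirror of $X$ coincides with its SYZ mirror.
\end{cor}

The proof in \cite{Lau} takes the second equality as its input. That equality is the open mirror theorem of Chan, Cho, Lau and Tseng \cite{CCLT}, which extends \cite{CLT}, and it carries most of the weight. To prove it one caps the discs off to spheres in a partial compactification of $X$, in general an orbifold. One then checks that this orbifold is semi-projective and semi-Fano, applies the equivariant mirror theorem for toric stacks \cite{CCIT}, extracts the relevant invariants, and compares the mirror maps of the two spaces. A different approach, by logarithmic invariants, is sketched in \cite{GS14}.

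Of these steps we keep only the capping of discs (Theorem \ref{thm:cap}). It translates the symplectic definition of $n_\beta$ into algebraic geometry and evaluates no invariant. We then prove the normalization condition directly. Let $f_j$ be the middle expression in Theorem \ref{thm:main}. A single localization gives
\begin{equation} \label{eq:idea}
\text{coefficient of $q^\alpha$ in $f_j^s$} \;=\; s^2 \int_{[\CM]^\vir} \frac{1}{\hbar(\hbar-s\psi)} \qquad (\alpha\neq0,\ s=1,2,\ldots),
\end{equation}
where $\CM$ is the space of rational curves of class $\alpha$ through a general point of the divisor $D_j$. The integral never has to be computed: the derivative of \eqref{eq:idea} at $s=0$ says that $q^\alpha$ does not occur in $\log f_j$. The hypergeometric formula then follows from the multinomial theorem.

\begin{remark}
Several ingredients come from earlier work. The multinomial calculation in Lemma \ref{lem:slab} is that of \cite[Section 6]{Lau}, read in the opposite direction. Localizing over a projective space of polynomials is Givental's method \cite{Giv}. Its version for Seidel spaces underlies the shift operators of \cite{BMO} and Iritani's proof of the toric mirror theorem \cite{Ir17}. Seidel spaces were applied to disc counting in compact toric manifolds in \cite{CLLT,GI}. Up to normalization, our series $\Phi_r$ are the homogeneous parts of the discrete Fourier transform of the equivariant $J$-function, which appears in the reduction conjecture of Iritani and Sanda \cite{Ir25}. For monotone tori, Tonkonog \cite{Ton} related constant terms of powers of the disc potential to descendant invariants. What we add is the observation that sections of Seidel spaces, counted modulo the torus, compute the powers of $f_j$, and that the normalization condition is then a dimension count.
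\end{remark}

\section{Setup and notation} \label{sect:setup}

Let $N$ be a lattice of rank $n$ and $\nu$ a primitive element of its dual. Let $\sigma \subset \{\nu=1\}\subset N_\R$ be a lattice polytope of dimension $n-1$, triangulated into standard simplices. The cones over the simplices form a fan $\Sigma$, and $X=X_\Sigma$. As in \cite{CCLT,GS14}, $\Sigma$ supports a strictly convex piecewise linear function; this is what provides the moment map in Theorem \ref{thm:main}. Thus $X$ is projective over $\operatorname{Spec} H^0(X,\cO)$.

The lattice points $v_1,\ldots,v_m$ of $\sigma$ correspond to the toric divisors $D_1,\ldots,D_m$. Let $T\subset X$ be the open torus, $\one$ its identity and $\ft$ its Lie algebra, and write $t\mapsto t^v$ for the cocharacter given by $v\in N$. The character $\nu$ is a function $w:X\to\C$ with divisor $\sum_i D_i$. In particular $T=\{w\neq0\}$.

For a regular moment-map fiber $L$, the group $\pi_2(X,L)$ is free on the basic disc classes $\beta_i$, with $D_k\cdot\beta_i=\delta_{ki}$. The boundary map $\partial\beta_i=v_i$ has kernel $H_2(X)$. Put $|\beta|=\nu(\partial\beta)=\sum_i D_i\cdot\beta$. Number the $v_i$ so that $v_1,\ldots,v_n$ span a cone of $\Sigma$, write $v_i=\sum_{l\le n} v_{i,l}v_l$, and set $C_i=\beta_i-\sum_{l\le n} v_{i,l}\beta_l\in H_2(X)$. We combine the K\"ahler parameters $q$ and the mirror coordinates $z$ into
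$$ x_i=q^{C_i}z^{v_i}, \qquad x^\beta=\prod_i x_i^{D_i\cdot\beta}. $$
The monomial $x^\beta$ is free of $z$ exactly when $\beta\in H_2(X)$, and then $x^\beta=q^\beta$.

Let $Q\subset H_2(X)$ be the monoid of lattice points in the cone of effective curves. Let $S_j$ be the monoid of lattice points in the cone spanned by $Q$ and all the $\beta_i-\beta_j$. Every K\"ahler class can be written as $\sum_{i\ne j}\ell_iD_i$ with all $\ell_i>0$, by placing the origin inside the $j$-th facet of the moment polyhedron. Such a linear form is positive on $S_j-\{0\}$. Hence the completed monoid rings $\C[[Q]]\subset\C[[S_j]]$ are defined and, since the effective cone is dual to the K\"ahler cone,
\begin{equation} \label{eq:SQ}
S_j\cap H_2(X)=Q.
\end{equation}

\section{Slab functions and the mirror map} \label{sect:slab}

The slabs $\cb$ are the maximal simplices of the triangulation.

\begin{defn}[\cite{GS14}] \label{def:slab}
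The slab functions are series $f_{\cb,v_j}\in\C[[S_j]]$, one for each slab $\cb$ and each vertex $v_j$ of $\cb$, such that:
\begin{enumerate}
\item each has constant term $1$;
\item $x_if_{\cb,v_i}=x_jf_{\cb,v_j}$ for vertices $v_i,v_j$ of $\cb$;
\item no monomial $q^\alpha$ with $\alpha\ne0$ occurs in $\log f_{\cb,v_j}$;
\item $f_{\cb,v_j}$ is independent of the slab $\cb\ni v_j$.
\end{enumerate}
Condition (3) is the \emph{normalization condition}.
\end{defn}

\begin{defn} \label{def:g}
Writing $d_i=D_i\cdot d$, let
$$ g_j(\check q)=\sum_d \frac{(-1)^{d_j}(-d_j-1)!}{\prod_{i\ne j}d_i!}\,\check q^{\,d}, $$
summed over $d\in H_2(X)$ with $d_j<0$ and $d_i\geq0$ for $i\ne j$. These classes are effective by \eqref{eq:SQ}. The mirror map is the substitution
$$ q^d=\check q^{\,d}\exp\Big(-\sum_i d_i\,g_i(\check q)\Big), \qquad d\in H_2(X). $$
It is invertible because the $g_i$ have no constant term, and $\check q(q)$ denotes its inverse.
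\end{defn}

\begin{lemma} \label{lem:slab}
Any collection satisfying (1)--(4) is given by
$$f_{\cb,v_j}=\sum_i \exp g_i(\check q(q))\cdot x_i/x_j.$$
\end{lemma}

\begin{proof}
By (2) and (4), the series $F=x_jf_{\cb,v_j}$ depends on neither $\cb$ nor $j$. If $x^\beta$ occurs in $F$, then $\beta\in\beta_j+S_j$ for every $j$. So $\partial\beta$ lies in the tangent cone of $\sigma$ at every $v_j$, and hence in $\sigma$. Thus $\partial\beta=v_i$ for some $i$, and $\beta-\beta_i\in Q$ by \eqref{eq:SQ}. It follows that $F=\sum_i h_ix_i$ with $h_i\in\C[[Q]]$, and $h_i$ has constant term $1$ by (1).

Put $\check x_i=h_ix_i$ and $\check q^{\,d}=\check x^d=q^d\prod_i h_i^{d_i}$. By the multinomial theorem,
\begin{align*}
\log f_{\cb,v_j}&=\log h_j+\log\Big(1+\sum_{i\ne j}\check x_i/\check x_j\Big)\\
&=\log h_j-\sum_d \frac{(-1)^{d_j}(-d_j-1)!}{\prod_{i\ne j}d_i!}\,\check x^d,
\end{align*}
where $d$ runs over the nonzero sums $\sum_{i\ne j}d_i(\beta_i-\beta_j)$ with $d_i\ge0$. The part free of $z$ is $\log h_j-g_j(\check q)$. So (3) gives $h_j=\exp g_j(\check q)$ for all $j$, and the relation between $q$ and $\check q$ is the mirror map.
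\end{proof}

\section{Open GW invariants} \label{sect:open}

The open Gromov-Witten invariant $n_\beta$ is the virtual number of stable discs of class $\beta$ with one boundary marked point sent to a given point of $L$ \cite{FOOO}. It vanishes unless $\beta=\beta_i+\alpha$ with $\alpha\in Q$, and $n_{\beta_i}=1$ \cite{CO,FOOO}. Set
$$ W=\sum_{i=1}^m\sum_{\alpha\in Q} n_{\beta_i+\alpha}\,q^\alpha x_i, \qquad f_j=W/x_j\in\C[[S_j]]. $$
Then $f_j$ is the middle expression in Theorem \ref{thm:main}, and the SYZ mirror of \cite{CLL} is $\{uv=f_j\}$.

Let $X_i$ be the toric manifold whose fan is $\Sigma$ together with the single ray $\R_{\geq0}(-v_i)$, and let $D_\infty$ be its new divisor. A disc of class $\beta_i+\alpha$ closes up to a sphere in $X_i$ when the basic disc through $D_\infty$ is attached to it. This operation preserves the virtual count.

\begin{thm}[{\cite[Theorem 1.3]{CCLT}, extending \cite{Chan}}] \label{thm:cap}
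Let $\beta=\beta_i+\alpha$. Consider the genus zero stable maps to $X_i$ with intersection numbers $D_k\cdot\beta$ with the $D_k$ and $1$ with $D_\infty$, and with one marked point sent to a given point of $T$. Their virtual number is $n_\beta$.
\end{thm}

In \cite{CCLT} the target is a larger toric orbifold, which contains $X_i$ as an open subset. The stable maps in question are identified there with the capped discs, so they lie in $X_i$. As in \cite{CCLT}, closed invariants are computed with the algebraic virtual class.

\section{Sections of Seidel spaces} \label{sect:sections}

We use the virtual localization formula \cite{GP}, in the form of \cite{CKL}, which needs no smooth ambient stack. If $\C^\times$ acts on a proper Deligne-Mumford stack $\CM$ with an equivariant perfect obstruction theory admitting a global resolution, then
\begin{equation} \label{eq:loc}
\int_{[\CM]^\vir}\xi=\sum_{F}\int_{[F]^\vir}\frac{\xi|_F}{e(N_F^\vir)},
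\end{equation}
where $F$ runs over the fixed components. When $\xi$ has denominators, the right side defines the left. The equivariant parameter is denoted by $\hbar$.

\subsection{Curves through a point}
Let $A_r$ be the finite set of lattice points $a\in|\Sigma|$ with $\nu(a)=r$. Each is uniquely a sum $\sum a_iv_i$ with $a_i\in\Z_{\geq0}$ supported on a cone of $\Sigma$. Put
$$ \beta(a)=\sum_i a_i\beta_i,\qquad a!=\prod_i a_i!,\qquad p_a=\lim_{t\to0}t^a\in X. $$
For $\alpha\ne0$, let $\CM_\alpha(a)$ be the fiber of $\ev:\overline{\CM}_{0,1}(X,\alpha)\to X$ over $p_a$. It is proper, since $X$ is projective over an affine variety. Because $c_1(X)=0$, its virtual dimension is $(n-2)-n=-2$.

Let $\tau\in\C^\times$ act on $X$, and so on $\CM_\alpha(a)$, by $\tau^a$. Let $\psi$ be the equivariant Chern class of the cotangent line at the marked point. The weights of $T_{p_a}X$ are among the $a_i$, so they are nonnegative. The tangent line of a fixed curve at its marked point therefore has a weight $c\geq0$ (with $c=0$ on a contracted component). Thus on each fixed component
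\begin{equation} \label{eq:psi}
\psi=\psi_0-c\hbar, \qquad \psi_0 \text{ nilpotent},\quad c\ge0.
\end{equation}
We may then define $J_0(a)=1$ and
$$ J_\alpha(a)=\int_{[\CM_\alpha(a)]^\vir}\frac{1}{\hbar(\hbar-\psi)}, \qquad
\Phi_r=\sum_{a\in A_r}\sum_{\alpha\in Q}\frac{r!}{a!}\,J_\alpha(a)\,x^{\beta(a)+\alpha}. $$
The integrand has degree $-2$, so $J_\alpha(a)$ is a rational number. We have $\Phi_0=1$, because $w$ is constant on a connected compact curve, so that such a curve through $p_0=\one$ would lie in the affine variety $T$.

\subsection{Sections modulo the torus}
Fix $\beta\in\pi_2(X,L)$ with $s=|\beta|\ge1$, and put $v=\partial\beta$. The Seidel space $E\to\bP^1$ is the $X$-bundle glued from two copies of $\C\times X$ by
$$ (t',p')=(t^{-1},\,t^{-v}p). $$
A \emph{stable section} of class $\beta$ is an unmarked genus zero stable map to $E$ which has degree one over $\bP^1$ and has intersection number $D_i\cdot\beta$ with the divisor swept out by $D_i$, for each $i$. It consists of a section $t\mapsto(t,u(t))$ and some trees in fibers. The moduli space of stable sections has virtual dimension $(n+1-3)+(s+2)=n+s$.

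The function $w$ defines a section of the pullback of $\cO_{\bP^1}(s)$ to $E$. So a stable section determines a polynomial $P=w\circ u$ of degree at most $s$. This holds in families, as the structure sheaf of the domain pushes forward to $\cO_{\bP^1}$.

If $P(t_0)\ne0$, then $u(t_0)\in T$ and there is no tree over $t_0$. Hence $T$ acts freely on the locus $P\neq0$, and $u(t_0)=\one$ is a slice for the action on the locus $P(t_0)\ne0$. We obtain a Deligne-Mumford stack and a morphism
$$ \cG_\beta=\{\text{stable sections with }P\neq0\}/T, \qquad \pi=[P]:\cG_\beta\to\bP^s. $$
The obstruction theory is $T$-equivariant. It descends to $\cG_\beta$, with the deformations divided by $\ft$, so $\cG_\beta$ has virtual dimension $s$.

\begin{lemma} \label{lem:degree}
The map $\pi$ is proper. Its virtual degree
$$c_\beta=\int_{[\cG_\beta]^\vir}\pi^*[\pt]$$
equals $n_\beta$ when $\beta=\beta_i+\alpha$.
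\end{lemma}

\begin{proof}
It suffices to check properness over each chart $\{P(t_0)=1\}$ of $\bP^s$, for $t_0\in\C$, where $\cG_\beta$ is the slice $u(t_0)=\one$. Choose characters $\chi_l$ generating the algebra $H^0(X,\cO)$. They define a projective morphism from $E$ to a vector bundle over $\bP^1$. So the map sending a stable section to the polynomials $P_l=\chi_l\circ u$, which have bounded degree, is proper. The slice is given by $P_l(t_0)=1$ for all $l$. Since $\chi_l$ is invertible on $T$, every root of $P_l$ is a root of $P$. When $P$ ranges over a compact subset of the chart, its roots stay away from $t_0$, and so the $P_l$ stay bounded. This proves properness.

Now let $\beta=\beta_i+\alpha$, so that $s=1$ and $v=v_i$. The fiber $\pi^{-1}[t]$ consists of the stable sections with $P=t$ and $u(1)=\one$. These are the stable maps to the hypersurface $Y=\{w(p)=t\}\subset E$ which pass through $(1,\one)$, and we may mark their unique point over $t=1$. In the first chart $Y$ is a copy of $X$. In the second it is $\C\times\{w(p')=1\}$, attached by $p=(t')^{-v_i}p'$. Hence $Y=X_i$, and $\pi^{-1}[t]$ is the moduli space in Theorem \ref{thm:cap}.

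The virtual classes agree as well. Indeed, $Y$ is cut out transversally by the section $w-t$ of $\cO(1)$. On every stable section this bundle has $H^1=0$ and $H^0=H^0(\bP^1,\cO(1))$. By functoriality of virtual classes \cite{KKP}, the class for maps to $Y$ is the Gysin restriction to $P=t$ of the class for maps to $E$. Thus $c_\beta=n_\beta$.
\end{proof}

We now compute the degree of $\pi$ over the point $[t^r]$. The answer cannot depend on $r$, and this gives the identity we need.

\begin{prop} \label{prop:product}
For $r,r'\geq0$ with $r+r'=s\geq 1$,
$$ \sum_{|\beta|=s}c_\beta\,x^\beta=\Phi_r\Phi_{r'}. $$
Consequently $\Phi_s=W^s$.
\end{prop}

\begin{proof}
The action $(t,p)\mapsto(\tau t,p)$ on $E$ commutes with $T$. It induces actions on $\cG_\beta$ and $\bP^s$ for which $\pi$ is equivariant. Apply \eqref{eq:loc} to the pullback of the equivariant class of the fixed point $[t^r]$. Only the fixed components over $[t^r]$ contribute, and on them the integrand is
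\begin{equation} \label{eq:num}
e(T_{[t^r]}\bP^s)=\prod_{0\le k\le s,\ k\neq r}(r-k)\hbar=r!\,r'!\,\hbar^r(-\hbar)^{r'}.
\end{equation}

Over $[t^r]$ the map $u$ sends $\C^\times$ to $T$. After a unique translation by $T$ it is $u(t)=t^a$ with $a\in A_r$, and in the second chart it is $(t')^{a'}$ with $a'=v-a\in A_{r'}$. Call this section $R$. Trees can be attached to $R$ only at $p_a$ over $0$ and at $p_{a'}$ over $\infty$. So the points of $\pi^{-1}[t^r]$ are those of the disjoint union of the spaces
\begin{equation} \label{eq:strata}
\CM_\alpha(a)\times\CM_{\alpha'}(a'), \qquad \beta(a)+\alpha+\beta(a')+\alpha'=\beta,
\end{equation}
where $\CM_0(a)$ means a point.

Composing the action on $E$ with a cocharacter of $T$ does not change the action on $\cG_\beta$. We may therefore use
$$ (t,p)\mapsto(\tau t,\tau^ap), \qquad (t',p')\mapsto(\tau^{-1}t',\tau^{-a'}p'), $$
which preserves $R$. On the first factor of \eqref{eq:strata} this is the action defining $J_\alpha(a)$. On the second it is the inverse of the action defining $J_{\alpha'}(a')$.

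Normalize the domain at the nodes on $R$. As usual \cite{GP}, the virtual tangent space of $\cG_\beta$ is that of \eqref{eq:strata} plus the following terms.

\smallskip
\emph{Deformations of $R$ modulo $T$.} These contribute $H^0(N_R)/\ft-H^1(N_R)$, where $N_R$ is the normal bundle of $R$ in $E$. The $T$-action gives a map $\ft\otimes\cO_R\to N_R$, which is an isomorphism away from $0$ and $\infty$. In the toric coordinates $y_i$ of a maximal cone containing $a$, the curve $R$ is $y_i=t^{a_i}$, and the image of this map is generated by the $t^{a_i}\partial_{y_i}$. So its cokernel at $0$ has the basis $t^k\partial_{y_i}$, $0\le k<a_i$, with weights $a_i-k$. The same holds at $\infty$, with $a'$ and opposite signs. Since $H^1(\cO_R)=0$, we get $H^1(N_R)=0$ and
\begin{equation} \label{eq:den}
e\big(H^0(N_R)/\ft\big)=a!\,a'!\,\hbar^r(-\hbar)^{r'}.
\end{equation}

\emph{The nodes.} If $\alpha\ne0$, moving the node over $0$ along $R$ and smoothing it give two lines, with Chern classes $\hbar$ and $\hbar-\psi$. If $\alpha'\ne0$, the node over $\infty$ gives $-\hbar$ and $-\hbar-\psi$.

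\smallskip
All these terms have nonzero weights; for the smoothings this is \eqref{eq:psi}. Hence the fixed components over $[t^r]$, with their virtual classes, are those of the spaces \eqref{eq:strata}, and the terms above are added to their virtual normal bundles. The quotient of \eqref{eq:num} by \eqref{eq:den} is $r!\,r'!/(a!\,a'!)$, and the number $J_{\alpha'}(a')$ is unchanged by $\hbar\mapsto-\hbar$. So \eqref{eq:strata} contributes
$$ \frac{r!}{a!}J_\alpha(a)\cdot\frac{r'!}{a'!}J_{\alpha'}(a') $$
to $c_\beta$. Summing these contributions gives the first assertion.

Take $(r,r')=(1,0)$. Since $\Phi_0=1$ and $\Phi_1$ involves only the classes $\beta_i+\alpha$, Lemma \ref{lem:degree} gives $\Phi_1=W$. Comparing $(s,0)$ with $(s-1,1)$ gives $\Phi_s=\Phi_{s-1}W$, so $\Phi_s=W^s$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first read off the normalization condition from Proposition \ref{prop:product}.

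\begin{prop} \label{prop:key}
No monomial $q^\alpha$ with $\alpha\neq0$ occurs in $\log f_j$.
\end{prop}

\begin{proof}
Let $\varphi(s)$ be the coefficient of $q^\alpha$ in $f_j^s=\sum_k s^k(\log f_j)^k/k!$. Since $\log f_j\in\C[[S_j]]$ has no constant term, only finitely many $k$ contribute. So $\varphi$ is a polynomial, and $\varphi'(0)$ is the coefficient of $q^\alpha$ in $\log f_j$.

For a positive integer $s$, $\varphi(s)$ is the coefficient of $x^{s\beta_j+\alpha}$ in $W^s=\Phi_s$, which is $J_\alpha(sv_j)$. The space $\CM_\alpha(sv_j)$ is $\CM_\alpha(v_j)$ with all weights multiplied by $s$. Replacing $\hbar$ by $\hbar/s$ in \eqref{eq:loc}, we find
$$ \varphi(s)=J_\alpha(sv_j)=s^2\int_{[\CM_\alpha(v_j)]^\vir}\frac{1}{\hbar(\hbar-s\psi)}. $$
On a fixed component, $\hbar-s\psi=(1+cs)\hbar-s\psi_0$ with $\psi_0$ nilpotent. So the last integral is a rational function of $s$ with no pole at $s=0$. The equality holds for all positive integers, hence as an identity of rational functions. Therefore $\varphi'(0)=0$.
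\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:same}]
The collection $f_j=W/x_j$ satisfies (2) and (4) of Definition \ref{def:slab} by construction, (1) because $n_{\beta_j}=1$, and (3) by Proposition \ref{prop:key}. By Lemma \ref{lem:slab} it is the only collection with these properties, and it equals $\sum_i\exp g_i(\check q(q))\cdot x_i/x_j$. As $x_i/x_j=q^{C_i-C_j}z^{v_i-v_j}$, this proves both equalities of the theorem. The two mirrors are defined by $uv=f_{\cb,v_j}$ and $uv=f_j$, so they coincide.
\end{proof}

\section{Examples}

In both examples $D_j$ is the zero section and $C$ is the class of a line in it. We compute the two sides of \eqref{eq:idea} for $\alpha=C$.

\begin{example}
$X=K_{\bP^1}$. The space $\CM_C(sv_j)$ is a point. Its obstruction space is $H^1(\bP^1,K_{\bP^1}(-p))$, where $p$ is the marked point. This has dimension two and weight $s$, so $J_C(sv_j)=s^2$. On the other side the slab function is $(1+z)(1+q/z)$, and the coefficient of $q^d$ in its $s$-th power is $\binom sd^2$. This is $s^2$ for $d=1$, and is divisible by $s^2$ as a polynomial for every $d\geq1$.
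\end{example}

\begin{example}
$X=K_{\bP^2}$. The space $\CM_C(sv_j)$ is the pencil of lines $\ell$ through a point $p$, and $\int\psi=1$. The obstruction bundle has fiber $H^1(\ell,K_{\bP^2}|_\ell(-p))$. Filtering its Serre dual by order of vanishing at $p$ shows that its Euler class is $s\hbar(s\hbar-\psi)(s\hbar-2\psi)$. Hence
$$ J_C(sv_j)=\int_{\bP^1}\frac{s\hbar(s\hbar-\psi)(s\hbar-2\psi)}{\hbar(\hbar-\psi)}=s^3-3s^2. $$
At $s=1$ this gives the known value $n_{\beta_j+C}=-2$. The slab function is
$$ (1-2q+5q^2-\cdots)+z_1+z_2+\frac{q}{z_1z_2}, $$
and the coefficient of $q$ in its $s$-th power is $-2s+s(s-1)(s-2)=s^3-3s^2$, in agreement with the integral.
\end{example}

\end{document}
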